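\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\hu}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\epsilon}
\newcommand{\OP}{O_{\mathbb{P}}(1)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[A Short Proof for a Fast-Slow Navier-Stokes System]{A Short Proof of the Averaging and Wong-Zakai Limits for a Fast-Slow Navier-Stokes System with Fractional Noise}
\author{Claude}
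\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Luongo and Triggiano on a Fast-Slow Navier-Stokes system, in dimension two or three, whose small scales are forced by a fractional Brownian motion of Hurst parameter $\hu$. The large scales converge in law, along subsequences, to a solution of the Navier-Stokes equations with an It\^o-Stokes drift if $\hu<\frac12$, and with Young transport noise if $\hu>\frac12$. The proof needs no rough path theory. It rests on a $2$-variation estimate, obtained from Young's inequality, and on one variance computation. It also removes the restriction $\hu>\frac13$ and weakens the assumptions on the noise.
\end{abstract}

\maketitle

\section{Introduction}

Fast-Slow systems make it possible to derive transport noise in fluid equations instead of postulating it. One splits the velocity into large scales $u^\eps$ and small scales $v^\eps$, forces and damps the latter, and sends the ratio $\eps$ of the two time scales to zero. On the torus $\T^d$, $d\in\{2,3\}$, we consider
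\begin{equation}\label{eq:system}
\begin{cases}
du^\eps=\big(\nu\Delta u^\eps-(u^\eps+v^\eps)\cdot\nabla u^\eps+\nabla p^\eps\big)\,dt,\\
dv^\eps=\big(\nu\Delta v^\eps+\eps^{-1}Cv^\eps-(u^\eps+v^\eps)\cdot\nabla v^\eps+\nabla q^\eps\big)\,dt+\eps^{-\alpha}dW_t,\\
\nabla\cdot u^\eps=\nabla\cdot v^\eps=0.
\end{cases}
\end{equation}
Here $\nu>0$, $C$ is a damping operator, $W$ is a fractional Wiener process with Hurst parameter $\hu$ and spatial covariance $Q$, and throughout the paper
\[
\alpha=1\wedge\big(\tfrac12+\hu\big).
\]

For Brownian forcing, limits of this kind were obtained by Flandoli and Pappalettera \cite{FP} in two dimensions, by Debussche and Pappalettera \cite{DP} with perturbed test functions, and by Debussche and Hofmanov\'a \cite{DH} with rough paths. Advection by a general Markov field is treated in \cite{DHM}. Li and Sobczak \cite{LS} consider fractional forcing with a linear fast equation and $\alpha=1$.

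The full system \eqref{eq:system} was analyzed by Luongo and Triggiano \cite{LT}. Their main result, \cite[Theorem 1.1]{LT}, identifies two limits. For $\hu\in(\frac13,\frac12)$, subsequential limits of $u^\eps$ solve
\begin{equation}\label{eq:small}
\partial_tu=\nu\Delta u-(u+\overline r)\cdot\nabla u+\nabla p,\qquad\nabla\cdot u=0,
\end{equation}
with an explicit vector field $\overline r$, the It\^o-Stokes drift. For $\hu>\frac12$, they solve the Young equation
\begin{equation}\label{eq:large}
du=(\nu\Delta u-u\cdot\nabla u)\,dt-d(-C)^{-1}W\cdot\nabla u+d\nabla p,\qquad\nabla\cdot u=0.
\end{equation}
The purpose of this paper is to give an elementary proof of that theorem.

\subsection{Method and Main Result}
Let $A$ be the Stokes operator and $b$ the projected nonlinearity. As in \cite{DH,LT}, we write $v^\eps=g^\eps+r^\eps$, where $g^\eps$ is the stochastic convolution (denoted by $\eps^{\hu-\alpha}w^\eps$ in \cite{LT}). This gives
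\begin{equation}\label{eq:split}
\begin{cases}
\partial_tu^\eps=\nu Au^\eps+b(u^\eps+g^\eps+r^\eps,u^\eps),\\
dg^\eps=\eps^{-1}Cg^\eps\,dt+\eps^{-\alpha}dW_t,\\
\partial_tr^\eps=\eps^{-1}Cr^\eps+\nu A(g^\eps+r^\eps)+b(u^\eps+g^\eps+r^\eps,g^\eps+r^\eps),\\
u^\eps(0)=u_0^\eps,\qquad g^\eps(0)=0,\qquad r^\eps(0)=v_0^\eps.
\end{cases}
\end{equation}
The singular term is $b(g^\eps,u^\eps)$, which is driven by the path $y^\eps_t=\int_0^tg^\eps_s\,ds$.

The proofs in \cite{DH,LS,LT} handle this term in two stages. They first show that the infinite-dimensional rough path lifts of $y^\eps$ converge. They then bound $u^\eps$ in time by the theory of unbounded rough drivers \cite{BG,DGHT,HLN}, which involves sewing, smoothing operators and localization to short intervals. Two observations replace both stages.

\begin{enumerate}
\item Pair the equation for the increment $u^\eps_t-u^\eps_s$ with $(-A)^{-1}(u^\eps_t-u^\eps_s)$. Together with Young's inequality, this bounds the $2$-variation of $u^\eps$ in $H^{-1}$ by the $p$-variation of $y^\eps$, for any $p<2$, on the whole time interval (Lemma~\ref{lem:key}). Little more is needed when $\hu>\frac12$.
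\item For $\hu<\frac12$, an increment of $y^\eps$ over a time $h$ has size at most $h^{1/2}(\eps/h)^{1/2-\hu}$. On a grid of mesh $\eps^{4/5}$, the path is therefore small in $p$-variation for some $p<2$, and Young's inequality applies again. Within each cell of the grid, a second order expansion and a variance bound suffice (Proposition~\ref{prop:small}).
\end{enumerate}

The notation and the notions of solution in the following statement are given in Section~\ref{sec:prel}.

\begin{theorem}\label{thm:main}
Let $\hu\in(0,1)\setminus\{\frac12\}$, let $Q$ and $C$ be as in Section~\ref{sec:ass}, and let $u_0^\eps,v_0^\eps\in H$ satisfy
\[
K:=\sup_{\eps\in(0,1)}\big(\|u_0^\eps\|+\|\sqrt\eps\,v_0^\eps\|\big)<\infty.
\]
Then \eqref{eq:split} has an admissible family of weak solutions $(u^\eps,r^\eps,W^\eps)$. If $\hu>\frac13$, these are probabilistically weak rough path solutions.

For every admissible family, each sequence $\eps\to0$ has a subsequence along which $(u^\eps,r^\eps,(-C)^{-1}W^\eps)$ converges in law, in
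\[
\big(C_w([0,T];H)\cap L^2(0,T;H)\big)\times L^2(0,T;H)_w\times C([0,T];H^\xi),
\]
to a triple $(u,\overline r,x)$ with the following properties.
\begin{enumerate}
\item If $\hu<\frac12$, then $u$ is a random weak solution of \eqref{eq:small}, and
\begin{equation}\label{eq:rbar}
\overline r=(-C)^{-1}\sum_i\sigma_i^2q_i\,b(e_i,e_i),\qquad q_i:=\frac{\Gamma(2\hu+1)}{2|\lambda_i|^{2\hu}}.
\end{equation}
\item If $\hu>\frac12$, then $\overline r=0$ and $(u,x)$ is a probabilistically weak rough path solution of \eqref{eq:large}.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem 1.1]{LT} and extends it to $\hu\le\frac13$. We also drop three hypotheses made there: the $H^{\xi+1}$ regularity of the noise, the $\ell^{p/2}$ summability of its coefficients, and the semigroup bound on $H^\xi$. We do not treat the second result of that paper, \cite[Theorem 1.4]{LT}, which concerns $\alpha=1$ and $\hu<\frac12$ under a centering condition. Its limit equation lies outside the Young regime.
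\end{remark}

Several ingredients come from earlier work. The energy estimate for $r^\eps$ and the identification of its limit follow \cite{DH,LT}. The representation of $y^\eps$ as a mollification of the noise, and the use of the spectral density and of Isserlis's formula, appear in \cite{LT}. Trading space regularity for time regularity is the principle behind \cite{BG,DGHT,HLN}, and pairing an equation with an increment of its solution is a classical device for the Navier-Stokes equations, see \cite{Simon}. The intermediate time grid goes back to Khasminskii \cite{Kh}, and the local expansion is that of Davie \cite{Davie}. Our contribution is the pair of observations above. No result of \cite{LT} is used in the proof.

\subsubsection*{Plan of the paper}
Section~\ref{sec:prel} contains the assumptions, the definitions and the classical tools. Section~\ref{sec:conv} deals with $g^\eps$. In Section~\ref{sec:apriori} we construct the solutions and prove the $2$-variation estimate. Section~\ref{sec:fast} analyzes the two fast terms in the slow equation, and Section~\ref{sec:limit} completes the proof.

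\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
Let $H$ be the space of square integrable, divergence-free vector fields on $\T^d$ with zero mean, with norm $\|\cdot\|$ and scalar product $\langle\cdot,\cdot\rangle$. With $\Pi$ the Leray projector, set $A=\Pi\Delta$ and $b(h,\phi)=-\Pi(h\cdot\nabla\phi)$. The space $H^k$, $k\in\R$, has norm $\|\phi\|_k=\|(-A)^{k/2}\phi\|$. A subscript $w$ indicates the weak topology.

Fix $T>0$ and $\xi>\frac d2+2$, so that $H^\xi\subset W^{2,\infty}\cap H^3$. We have $\langle b(h,\phi),\psi\rangle=-\langle\phi,b(h,\psi)\rangle$ and
\begin{gather}
\|b(h,\phi)\|_{k-1}\lesssim\|h\|_\xi\|\phi\|_k,\qquad k=-2,\dots,3,\label{eq:b1}\\
\|b(h,\phi)\|_{-3}\lesssim\|h\|\|\phi\|,\quad\|b(h,\phi)\|_{-2}\lesssim\|h\|\|\phi\|_1,\quad\|b(h,\phi)\|\lesssim\|h\|\|\phi\|_\xi.\label{eq:b2}
\end{gather}
Indeed, \eqref{eq:b1} is the Leibniz rule for $k\ge1$ and follows by duality for $k\le0$, while \eqref{eq:b2} follows from $H^2\subset L^\infty$.

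For a path $F$ we write $F_{s,t}=F_t-F_s$. For a path or two-index map with values in a Banach space $E$, a set $J\subset[0,T]$ and $p>0$, let
\[
[F]_{p,J,E}=\sup\Big\{\Big(\sum_{j<k}\|F_{t_j,t_{j+1}}\|_E^p\Big)^{1/p}:\ t_0<\dots<t_k\text{ in }J\Big\}.
\]
We omit $J$ when $J=[0,T]$, and $E$ when $E=H^\xi$. For $q\ge p$, the quantity $[F]^q_{p,J,E}$ is superadditive over adjacent intervals $J$.

Constants in $\lesssim$ are deterministic and independent of $\eps$. They may depend on $K$, on the other fixed data and exponents, and on a fixed test function. We write $X^\eps=\OP$ if $\sup_\eps\PP(|X^\eps|>L)\to0$ as $L\to\infty$. The superscript $\eps$ is usually dropped in proofs.

\subsection{Assumptions on the Small Scales}\label{sec:ass}
Let $(e_i)$ be an orthonormal basis of $H$ whose elements belong to $H^\xi$ and are orthogonal there. Let $W^i$ be independent real fractional Brownian motions of Hurst parameter $\hu$. We assume
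\[
W=\sum_i\sigma_ie_iW^i,\qquad Q=\sum_i\sigma_i^2e_i\otimes e_i,\qquad\sum_i\sigma_i^2\|e_i\|_\xi^2<\infty.
\]
The operator $C$ is self-adjoint on $H$, with $Ce_i=\lambda_ie_i$ and $\sup_i\lambda_i<0$. For some $\gamma\ge0$ it satisfies $-\langle C\phi,\phi\rangle\gtrsim\|\phi\|_\gamma^2$ on $D(C)$. All of this is implied by \cite[Section 2.2]{LT}.

We define $\overline r\in H$ by \eqref{eq:rbar} if $\hu<\frac12$, and set $\overline r=0$ if $\hu>\frac12$.

\subsection{Notions of Solution}
\begin{definition}\label{def:weak}
A weak solution of \eqref{eq:split} consists of a complete probability space carrying a copy $W^\eps$ of $W$ and random elements $u^\eps,r^\eps$ of $C_w([0,T];H)\cap L^2(0,T;H^1)$ such that, almost surely, the integrated equations for $u^\eps$ and $r^\eps$ hold when tested against $H^3$ and $H^3\cap D(C)$ respectively, and
\begin{equation}\label{eq:energy}
\|u^\eps_t\|^2+2\nu\int_0^t\|u^\eps_s\|_1^2\,ds\le\|u_0^\eps\|^2,\qquad t\in[0,T].
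\end{equation}
A family of weak solutions, indexed by $\eps\in(0,1)$, is admissible if
\begin{equation}\label{eq:adm}
\eps\sup_{t\le T}\|r^\eps_t\|^2+\int_0^T\|r^\eps_t\|_\gamma^2\,dt=\OP.
\end{equation}
\end{definition}

Given a weak solution, set
\[
f=\nu Au+b(u+r,u),\qquad I_t=\int_0^tb(g_\tau,u_\tau)\,d\tau,\qquad\mathbb A_{s,t}\phi=\int_s^tb\big(g_\tau,b(y_{s,\tau},\phi)\big)\,d\tau.
\]
Then $u_{s,t}=\int_s^tf_\tau\,d\tau+I_{s,t}$, and we define two remainders by
\begin{equation}\label{eq:expansion}
I_{s,t}=b(y_{s,t},u_s)+R^{(1)}_{s,t}=b(y_{s,t},u_s)+\mathbb A_{s,t}u_s+R^{(2)}_{s,t}.
\end{equation}
Let $N=1$ if $\hu>\frac12$ and $N=2$ if $\frac13<\hu<\frac12$. A weak solution with $r\in L^2(0,T;H^\gamma)$ is a \emph{probabilistically weak rough path solution} if $[R^{(N)}]_{p/(N+1),H^{-3}}<\infty$ almost surely for all $p\in(\frac1\hu,N+1)$.

\begin{definition}\label{def:limit}
Let $u$ be a random element of $C_w([0,T];H)\cap L^2(0,T;H^1)$. It is a random weak solution of \eqref{eq:small} if, almost surely, $u_{0,t}=\int_0^t(\nu Au+b(u+\overline r,u))\,d\tau$ in $H^{-3}$ for all $t$.

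For $\hu>\frac12$, the pair $(u,x)$ is a probabilistically weak rough path solution of \eqref{eq:large} if $x$ has the law of $(-C)^{-1}W$ and
\[
u^\natural_{s,t}:=u_{s,t}-\int_s^t\big(\nu Au+b(u,u)\big)\,d\tau-b(x_{s,t},u_s)
\]
satisfies $[u^\natural]_{p/2,H^{-3}}<\infty$ almost surely for all $p\in(\frac1\hu,2)$.
\end{definition}

These are the notions of \cite[Definitions 2.3--2.5]{LT}, except that our variation bounds are global rather than local. For $p<2$, the path $x$ is its own rough path lift. The definitions in \cite{LT} also ask for a filtration making the noise adapted and the solution progressively measurable. Our processes are continuous in $H^{-1}$, so the usual augmentation of the filtration that they generate has these properties.

\subsection{Classical Tools}
\subsubsection*{Young's inequality \cite{Young}}
Let $\B:E_1\times E_2\to E_3$ be a bounded bilinear map of Banach spaces, let $p,q\ge1$ with $\frac1p+\frac1q>1$, and let $P=\{t_0<\dots<t_k\}$. Then
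\begin{equation}\label{eq:young}
\Big\|\sum_{j<k}\B(y_{t_j,t_{j+1}},u_{t_0,t_j})\Big\|_{E_3}\le\zeta\big(\tfrac1p+\tfrac1q\big)\|\B\|\,[y]_{p,P,E_1}[u]_{q,P,E_2}.
\end{equation}
The scalar proof applies unchanged. Deleting an interior point $t_j$ changes the sum by $\B(y_{t_j,t_{j+1}},u_{t_{j-1},t_j})$. By the inequality of the means, for some $j$ this has norm at most $(k-1)^{-1/p-1/q}\|\B\|[y]_{p,P,E_1}[u]_{q,P,E_2}$, and one iterates. If $y$ is $C^1$ and $u$ is continuous, refining $P$ gives the same bound for $\int_s^t\B(\dot y_\tau,u_{s,\tau})\,d\tau$, with the variations taken over $[s,t]$.

\subsubsection*{Tightness}
Let $\U=C([0,T];H^{-1})\cap L^2(0,T;H)$. On bounded subsets of $L^\infty(0,T;H)$, this Polish space has the topology of $C_w([0,T];H)\cap L^2(0,T;H)$. A sequence of processes $u^n$ is tight in $\U$ provided that
\begin{equation}\label{eq:tight}
\begin{gathered}
\sup_t\|u^n_t\|+\|u^n\|_{L^2(0,T;H^1)}=\OP,\\
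\langle u^n,\phi\rangle\text{ is tight in }C([0,T])\text{ for all $\phi$ in a dense subset of }H.
\end{gathered}
\end{equation}
This follows from a diagonal argument, the compactness of $H\subset H^{-1}$, and the inequality $\|\phi\|^2\le\|\phi\|_{-1}\|\phi\|_1$.

\subsubsection*{Skorokhod representation \cite{Jak}}
Suppose that countably many continuous functions separate the points of a topological space. Then every tight sequence of laws on that space has a subsequence which is realized by almost surely convergent random elements on one probability space.

\section{The Stochastic Convolution and Its Quadratic Functionals}\label{sec:conv}

We write $g=\sum_i\sigma_ie_ig^i$ and $y=\sum_i\sigma_ie_iy^i$, where
\[
g^i_t=\eps^{-\alpha}\int_0^te^{\lambda_i(t-s)/\eps}\,dW^i_s,\qquad y^i_t=\int_0^tg^i_s\,ds.
\]

\subsection{Pathwise Bounds}
\begin{lemma}\label{lem:path}
The process $g$ is continuous in $H^\xi$. For each $\beta\in(0,\hu)$ there is a function $Z$ of the noise, independent of $\eps$, such that $\E Z^2<\infty$ and, for $s,t\in[0,T]$,
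\begin{gather}
\|y_{s,t}\|_\xi\lesssim Z\eps^{1-\alpha}|t-s|^\beta,\qquad\|g_t\|_\xi\lesssim Z\eps^{\beta-\alpha},\label{eq:path}\\
\|y_t-\eps^{1-\alpha}(-C)^{-1}W_t\|_\xi\lesssim Z\eps^{1-\alpha+\beta}.\label{eq:WZ}
\end{gather}
\end{lemma}

\begin{proof}
Extend $W^i$ by zero to negative times. Integration by parts gives
\[
y^i_t=\eps^{1-\alpha}\int_0^\infty e^{\lambda_i\tau}W^i_{t-\eps\tau}\,d\tau,\qquad
g^i_t=\eps^{-\alpha}\int_0^\infty|\lambda_i|e^{\lambda_i\tau}\big(W^i_t-W^i_{t-\eps\tau}\big)\,d\tau,
\]
and in particular $|\lambda_i|y^i=\eps^{1-\alpha}W^i-\eps g^i$. Let $Z_i$ be the $\beta$-H\"older constant of $W^i$ on $[0,T]$, which is square integrable by Kolmogorov's criterion. Since $\inf_i|\lambda_i|>0$, the three bounds hold for each coordinate, with $Z_i$ in place of $Z$. By orthogonality in $H^\xi$ they hold as stated with $Z^2=\sum_i\sigma_i^2\|e_i\|_\xi^2Z_i^2$, and the series for $g$ converges uniformly.
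\end{proof}

\subsection{Quadratic Functionals}
\begin{lemma}\label{lem:quad}
In both regimes,
\begin{equation}\label{eq:moment}
\sup_{\eps,t}\eps^2\,\E\|g_t\|_\xi^4<\infty,\qquad\eps\int_0^tb(g_\tau,g_\tau)\,d\tau\to-tC\overline r\quad\text{in }L^1(\Omega;H)
\end{equation}
as $\eps\to0$, for each $t$. If $\hu<\frac12$ and $\B:H^\xi\times H^\xi\to H$ is bounded and bilinear, then
\begin{equation}\label{eq:area}
\E\Big\|\int_s^t\B(y_{s,\tau},g_\tau)\,d\tau\Big\|\lesssim\Sigma^2+\Sigma|t-s|^{1/2},\qquad\Sigma^2:=\sup_{\tau\in[s,t]}\E\|y_{s,\tau}\|_\xi^2.
\end{equation}
\end{lemma}

\begin{proof}
By Gaussianity, $\E\|g_t\|_\xi^4\le3(\E\|g_t\|_\xi^2)^2$. If $\hu>\frac12$, then \eqref{eq:path} with $\beta>\frac12$ gives $\eps\E\|g_t\|_\xi^2\lesssim\eps^{2\beta-1}\to0$, which proves \eqref{eq:moment}. From now on let $\hu<\frac12$, so that $2\alpha=1+2\hu$.

\emph{First step: One mode.} Only laws matter, so we may take $W^i$ two-sided. With $a=|\lambda_i|/\eps$ we have $g^i_t=\overline g_t-e^{-at}\overline g_0$, where $\overline g_t=\eps^{-\alpha}\int_{-\infty}^te^{-a(t-s)}dW^i_s$ is stationary. By \cite[Remark 2.4]{CKM},
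\[
\E[\overline g_0\overline g_h]=\int_\R e^{\mathrm ih\omega}S(\omega)\,d\omega,\qquad S(\omega)=\frac{\Gamma(2\hu+1)\sin(\pi\hu)}{2\pi\eps^{2\alpha}}\,\frac{|\omega|^{1-2\hu}}{a^2+\omega^2}.
\]
Thus $\E\overline g_0^2=q_i/\eps$, and consequently
\begin{equation}\label{eq:var}
\eps\E(g^i_t)^2\le4q_i\lesssim1,\qquad\eps\E(g^i_t)^2\to q_i\quad\text{for }t>0.
\end{equation}
This gives the moment bound in \eqref{eq:moment}. Moreover, $\sup S\lesssim\eps^{-2\alpha}a^{-1-2\hu}\lesssim1$. By Plancherel's identity for $\overline g_t$ and Cauchy-Schwarz for $e^{-at}\overline g_0$, every deterministic $\psi$ satisfies
\begin{equation}\label{eq:iso}
\E\Big(\int_0^T\psi_\tau g^i_\tau\,d\tau\Big)^2\lesssim\Big(\sup S+\frac{q_i}{a\eps}\Big)\int_0^T\psi_\tau^2\,d\tau\lesssim\int_0^T\psi_\tau^2\,d\tau,
\end{equation}
uniformly in $i$.

\emph{Second step: Variances.} Let $F_\tau$ be either $y_{s,\tau}$ or $g_\tau$, let $(\tilde F,\tilde g)$ be an independent copy of $(F,g)$, and put
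\[
\Xi=\int_s^t\B(F,g)\,d\tau,\qquad\Xi'=\int_s^t\B(F,\tilde g)\,d\tau,\qquad\Xi''=\int_s^t\B(\tilde F,g)\,d\tau.
\]
Centered jointly Gaussian variables satisfy Isserlis's formula
\[
\operatorname{Cov}(X_1X_2,X_3X_4)=\E[X_1X_3]\,\E[X_2X_4]+\E[X_1X_4]\,\E[X_2X_3].
\]
We apply it in coordinates, which is legitimate because the series for $F$ and $g$ converge in $L^4(\Omega;H^\xi)$ uniformly in time. Since $\Xi'$ and $\Xi''$ have the same law, we get
\[
\E\|\Xi-\E\Xi\|^2=\E\|\Xi'\|^2+\E\langle\Xi',\Xi''\rangle\le2\E\|\Xi'\|^2.
\]
Given $F$, the terms of $\Xi'=\sum_i\sigma_i\int_s^t\B(F,e_i)\tilde g^i\,d\tau$ are independent and centered. Applying \eqref{eq:iso} to each coordinate of $\B(F,e_i)$, we obtain
\begin{equation}\label{eq:variance}
\E\|\Xi-\E\Xi\|^2\lesssim\sum_i\sigma_i^2\int_s^t\E\|\B(F_\tau,e_i)\|^2\,d\tau\lesssim\int_s^t\E\|F_\tau\|_\xi^2\,d\tau.
\end{equation}

\emph{Third step: Means.} Different modes are independent. For $F=y_{s,\cdot}$ this gives
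\[
\E\Xi=\tfrac12\sum_i\sigma_i^2\B(e_i,e_i)\,\E(y^i_{s,t})^2,
\]
so $\|\E\Xi\|\lesssim\Sigma^2$, and \eqref{eq:area} follows from \eqref{eq:variance}. For $F=g$, $\B=b$ and $s=0$, it gives
\[
\eps\E\Xi=\sum_i\sigma_i^2b(e_i,e_i)\int_0^t\eps\E(g^i_\tau)^2\,d\tau\to-tC\overline r
\]
by \eqref{eq:var} and dominated convergence. By \eqref{eq:variance}, the variance of $\eps\Xi$ is $O(\eps)$. This completes the proof of \eqref{eq:moment}.
\end{proof}

\section{A Priori Estimates}\label{sec:apriori}

\subsection{Bounds in Space}
\begin{lemma}\label{lem:exist}
An admissible family of weak solutions exists.
\end{lemma}

\begin{proof}
Fix $\eps$. The space $H^3\cap D(C)$ is separable for the norm $\|\phi\|_3+\|C\phi\|$, and it is dense in $H$ because it contains the $e_i$. Take Galerkin approximations $(u,r)=(u^n,r^n)$ in increasing finite-dimensional spaces whose unions are dense in $H^3$ and in $H^3\cap D(C)$ respectively, with the $H$-orthogonal projections of the data as initial values.

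Testing the first equation with $u$ gives \eqref{eq:energy}. Testing the other with $\eps r$, and setting $G=\sqrt\eps\|g\|_\xi$, gives
\begin{align*}
\frac\eps2\frac{d}{dt}\|r\|^2+\eps\nu\|r\|_1^2-\langle Cr,r\rangle&=\eps\langle\nu Ag+b(u+g+r,g),r\rangle\\
&\lesssim\big(G+G^2+G\sqrt\eps\|r\|\big)\|r\|.
\end{align*}
We absorb the last factor $\|r\|$ by the coercivity of $C$, which leaves a constant times $(1+G^4)(1+\eps\|r\|^2)$ on the right. By Gr\"onwall's lemma,
\begin{equation}\label{eq:gronwall}
\eps\sup_t\|r_t\|^2+\int_0^T\big(\eps\|r\|_1^2+\|r\|_\gamma^2\big)\,dt\le c\exp\Big(c\int_0^TG^4\,dt\Big),
\end{equation}
with $c$ independent of $n$ and $\eps$. In particular, the approximations are global.

For a fixed Galerkin test function $\phi$, the path $\langle u^n,\phi\rangle$, respectively $\langle r^n,\phi\rangle$, is Lipschitz for large $n$, with a random constant independent of $n$. By \eqref{eq:tight}, the sequence $(u^n,r^n,W,g)$ is tight in $\U^2\times C([0,T];H^\xi)^2$. Pass to almost surely convergent copies of a subsequence. The law of $(W,g)$ is unchanged, the nonlinear terms converge by the first bound in \eqref{eq:b2}, and \eqref{eq:energy} and \eqref{eq:gronwall} persist by lower semicontinuity. The limit is thus a weak solution. Finally, the right-hand side of \eqref{eq:gronwall} is $\OP$ by \eqref{eq:moment}.
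\end{proof}

From now on we fix an admissible family. Set $m(s,t)=\int_s^t\|f_\tau\|_{-2}\,d\tau$ and $M=m(0,T)$. By \eqref{eq:b2}, \eqref{eq:energy} and \eqref{eq:adm},
\begin{equation}\label{eq:drift}
M+\|f\|_{L^2(0,T;H^{-3})}\lesssim1+\|r\|_{L^2(0,T;H)}=\OP.
\end{equation}

\subsection{Bounds in Time}
The next lemma is deterministic, and it is the core of the proof.

\begin{lemma}\label{lem:key}
Let $p\in[1,2)$, $J=[s,t]$ and $\ell(s,t)=\int_s^t\|g_\tau\|_\xi\,d\tau$. Then
\begin{align}
[u]^2_{2,J,H^{-1}}&\lesssim m(s,t)+[y]_{p,J}^2,\label{eq:key}\\
\|R^{(1)}_{s,t}\|_{-2}&\lesssim[y]_{p,J}[u]_{2,J,H^{-1}}\lesssim m(s,t)+[y]^2_{p,J},\label{eq:R1}\\
\|R^{(2)}_{s,t}\|_{-3}&\lesssim\ell(s,t)\big(m(s,t)+\ell(s,t)^2\big).\label{eq:R2}
\end{align}
\end{lemma}

\begin{proof}
The path $u$ has bounded variation in $H^{-2}$, and $\|u_{s,t}\|_{-1}^2\le2K\|u_{s,t}\|_{-2}$. Hence $[u]_{2,J,H^{-1}}$ is finite. Since $R^{(1)}_{s,t}=\int_s^tb(g_\tau,u_{s,\tau})\,d\tau$, the first inequality in \eqref{eq:R1} is Young's inequality for $b:H^\xi\times H^{-1}\to H^{-2}$.

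Now pair the identity
\begin{equation}\label{eq:increment}
u_{s,t}=\int_s^tf_\tau\,d\tau+R^{(1)}_{s,t}+b(y_{s,t},u_s)
\end{equation}
with $(-A)^{-1}u_{s,t}$. This test function has norm at most $2K$ in $H^2$, and norm $\|u_{s,t}\|_{-1}$ in $H^1$. Therefore
\begin{align*}
\|u_{s,t}\|_{-1}^2&\le2K\big(m(s,t)+\|R^{(1)}_{s,t}\|_{-2}\big)+\|b(y_{s,t},u_s)\|_{-1}\|u_{s,t}\|_{-1}\\
&\lesssim m(s,t)+[y]_{p,J}[u]_{2,J,H^{-1}}.
\end{align*}
Apply this to each interval of a partition of $J$ and sum. By Cauchy-Schwarz and superadditivity,
\[
[u]_{2,J,H^{-1}}^2\lesssim m(s,t)+[y]_{p,J}[u]_{2,J,H^{-1}}.
\]
This proves \eqref{eq:key}, and with it the second inequality in \eqref{eq:R1}.

Finally, \eqref{eq:increment} gives
\[
R^{(2)}_{s,t}=\int_s^tb\Big(g_\tau,\int_s^\tau f_{\tau'}\,d\tau'+R^{(1)}_{s,\tau}\Big)\,d\tau.
\]
So \eqref{eq:R2} follows from \eqref{eq:b1} and from \eqref{eq:R1} with $p=1$.
\end{proof}

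\begin{remark}\label{rem:rough}
We also have $\|\mathbb A_{s,t}u_s\|_{-2}\lesssim\ell(s,t)^2$. For fixed $\eps$, both remainders are therefore bounded in $H^{-3}$ by a random constant times $(m(s,t)+\ell(s,t))^2$. As $m+\ell$ is additive, they have finite $\frac12$-variation. For $\hu>\frac13$ we have $\frac p{N+1}>\frac12$, so our weak solutions are probabilistically weak rough path solutions.
\end{remark}

\section{The Fast Terms in the Slow Equation}\label{sec:fast}

\subsection{The It\^o-Stokes Drift}
\begin{lemma}\label{lem:r}
For all $i$ and $t$, $\int_0^t\langle r^\eps_\tau,e_i\rangle\,d\tau\to t\langle\overline r,e_i\rangle$ in probability as $\eps\to0$.
\end{lemma}

\begin{proof}
Test the equation for $r$ with $\eps e_i$. By \eqref{eq:b2},
\begin{multline*}
\Big||\lambda_i|\int_0^t\langle r,e_i\rangle\,d\tau-\eps\int_0^t\langle b(g,g),e_i\rangle\,d\tau\Big|\\
\lesssim\eps\sup_\tau\|r_\tau\|+\eps\int_0^T\big(1+\|g\|_\xi+\|r\|\big)\big(1+\|r\|\big)\,d\tau.
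\end{multline*}
The right-hand side is $\sqrt\eps\,\OP$ by \eqref{eq:adm} and \eqref{eq:moment}. The second term on the left converges to $t|\lambda_i|\langle\overline r,e_i\rangle$, again by \eqref{eq:moment}.
\end{proof}

\subsection{The Transport Term}
\begin{proposition}\label{prop:large}
Let $\hu>\frac12$ and $p\in(\frac1\hu,2)$. Then
\[
\sup_{s<t}\frac{\|I_{s,t}\|_{-2}}{|t-s|^{1/p}}+[R^{(1)}]_{p/2,H^{-3}}=\OP.
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:path} with $\beta=1/p$ gives $[y]_{p,[s,t]}\lesssim Z|t-s|^{1/p}$. By \eqref{eq:expansion} and Lemma~\ref{lem:key},
\[
\|I_{s,t}\|_{-2}\lesssim[y]_{p,[s,t]}\big(1+[u]_{2,H^{-1}}\big)\lesssim\Lambda|t-s|^{1/p},\qquad\Lambda:=Z(1+M^{1/2}+Z).
\]
Since $\|u_{s,t}\|_{-2}\le m(s,t)+\|I_{s,t}\|_{-2}$, it follows that $[u]_{p,H^{-2}}\lesssim M+\Lambda$. Young's inequality for $b:H^\xi\times H^{-2}\to H^{-3}$ now gives
\[
\|R^{(1)}_{s,t}\|_{-3}\lesssim[y]_{p,[s,t]}[u]_{p,[s,t],H^{-2}}.
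\]
By Cauchy-Schwarz and superadditivity, $[R^{(1)}]_{p/2,H^{-3}}\lesssim Z(M+\Lambda)$. We conclude by \eqref{eq:drift}.
\end{proof}

\begin{proposition}\label{prop:small}
Let $\hu<\frac12$ and $\phi\in H^3$. Then $\sup_{t\le T}|\langle I_t,\phi\rangle|\to0$ in probability as $\eps\to0$.
\end{proposition}

\begin{proof}
Let $\kappa=\frac12-\hu$, fix $0<\eta<\min\{\hu,\kappa/18\}$, and set $\theta=\frac12+\eta$ and $p=1/\theta\in(1,2)$. Lemma~\ref{lem:path} with $\beta=\hu-\eta$ reads
\begin{equation}\label{eq:scales}
\|y_{s,t}\|_\xi\lesssim Z\eps^\kappa|t-s|^{\theta-\kappa-2\eta},\qquad\|g_t\|_\xi\lesssim Z\eps^{-\theta}.
\end{equation}
Using the first bound for $|t-s|\ge\eps$ and the second for $|t-s|\le\eps$, we find $\|y_{s,t}\|_\xi\lesssim Z\eps^{-2\eta}|t-s|^\theta$. Thus $[y]_p\lesssim Z\eps^{-2\eta}$, and \eqref{eq:key} gives
\begin{equation}\label{eq:u2}
[u]_{2,H^{-1}}\lesssim M^{1/2}+Z\eps^{-2\eta}.
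\end{equation}

Let $n=\lceil\eps^{-4/5}\rceil$ and $\delta=T/n$, and let $P$ be the grid of points $t_j=j\delta$, $0\le j\le n$. Put
\[
\rho=\eps^\kappa\delta^{-\kappa-2\eta}\lesssim\eps^{(\kappa-8\eta)/5},\qquad\ell_*=\delta\sup_t\|g_t\|_\xi\lesssim Z\eps^{3/10-\eta}.
\]
For $t\in[t_j,t_{j+1}]$ we have $\|I_{t_j,t}\|_{-1}\lesssim\ell_*$, so it suffices to consider the points of $P$. There, by \eqref{eq:expansion},
\[
I_{t_k}=\sum_{j<k}b(y_{t_j,t_{j+1}},u_{t_j})+\sum_{j<k}\mathbb A_{t_j,t_{j+1}}u_{t_j}+\sum_{j<k}R^{(2)}_{t_j,t_{j+1}}=:S^1_k+S^2_k+S^3_k.
\]

\emph{First sum.} Distinct points of $P$ are at distance at least $\delta$, so \eqref{eq:scales} gives $[y]_{p,P}\lesssim Z\rho$. Write $u_{t_j}=u_0+u_{0,t_j}$. By \eqref{eq:young} and \eqref{eq:u2},
\[
\max_k\|S^1_k\|_{-2}\lesssim Z\rho\big(1+M^{1/2}+Z\eps^{-2\eta}\big)\lesssim\eps^{(\kappa-18\eta)/5}\,\OP.
\]

\emph{Second sum.} The map $\B(h,h')=b(h,b(h',\phi))$ is bounded from $H^\xi\times H^\xi$ to $H$, and
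\[
|\langle\mathbb A_{s,t}u_s,\phi\rangle|=\Big|\Big\langle u_s,\int_s^t\B(y_{s,\tau},g_\tau)\,d\tau\Big\rangle\Big|\le K\Big\|\int_s^t\B(y_{s,\tau},g_\tau)\,d\tau\Big\|.
\]
On a cell of the grid, \eqref{eq:scales} shows that \eqref{eq:area} applies with $\Sigma\lesssim\rho\delta^\theta\lesssim\rho\delta^{1/2}$. Hence
\[
\E\max_k|\langle S^2_k,\phi\rangle|\lesssim n\delta(\rho^2+\rho)\to0.
\]

\emph{Third sum.} By \eqref{eq:R2},
\[
\max_k\|S^3_k\|_{-3}\lesssim\ell_*M+n\ell_*^3\lesssim\eps^{1/10-3\eta}\,\OP.
\]
Since $\eta<\kappa/18<1/36$, all three sums tend to zero in probability.
\end{proof}

\section{Compactness and Proof of the Theorem}\label{sec:limit}

The first part of Theorem~\ref{thm:main} is Lemma~\ref{lem:exist} together with Remark~\ref{rem:rough}. For the second part, fix a sequence $\eps\to0$ and write $x^\eps=(-C)^{-1}W^\eps$.

In the decomposition $u^\eps_t=u_0^\eps+\int_0^tf^\eps\,d\tau+I^\eps_t$, the integral is bounded in probability in $C^{1/2}([0,T];H^{-3})$ by \eqref{eq:drift}. For $\phi\in H^3$, the sequence $\langle I^\eps,\phi\rangle$ is tight in $C([0,T])$ by Proposition~\ref{prop:large} or Proposition~\ref{prop:small}. In view of \eqref{eq:energy} and \eqref{eq:tight}, $u^\eps$ is tight in $\U$. By \eqref{eq:adm}, $r^\eps$ is tight in $L^2(0,T;H)_w$, and the law of $x^\eps$ does not depend on $\eps$. Passing to a subsequence and to copies, we may assume that, almost surely,
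\[
(u^\eps,r^\eps,x^\eps)\to(u,r,x)\quad\text{in }\ \U\times L^2(0,T;H)_w\times C([0,T];H^\xi).
\]
The processes $g^\eps,y^\eps$ and the variable $Z=Z^\eps$ are measurable functions of $x^\eps$, so the copies satisfy the same equations and estimates as the originals.

The limit $x$ has the law of $(-C)^{-1}W$. By \eqref{eq:energy} and lower semicontinuity, $u\in C_w([0,T];H)\cap L^2(0,T;H^1)$. Lemma~\ref{lem:r} shows that $r\equiv\overline r$. Since $u^\eps$ converges strongly and $r^\eps$ weakly in $L^2(0,T;H)$, we have almost surely, for all $s\le t$,
\begin{equation}\label{eq:Ilimit}
I^\eps_{s,t}=u^\eps_{s,t}-\int_s^tf^\eps\,d\tau\ \rightharpoonup\ u_{s,t}-\int_s^t\big(\nu Au+b(u+\overline r,u)\big)\,d\tau\quad\text{in }H^{-3}.
\end{equation}

\subsection*{Case $\hu<\frac12$}
Apply Proposition~\ref{prop:small} to a countable dense set of $\phi\in H^3$. Almost surely, the limit in \eqref{eq:Ilimit} vanishes for all $s\le t$. Thus $u$ is a random weak solution of \eqref{eq:small}.

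\subsection*{Case $\hu>\frac12$}
Here $\overline r=0$. Fix $p\in(\frac1\hu,2)$ and take $\beta=1/p$ in Lemma~\ref{lem:path}. By Proposition~\ref{prop:large},
\[
X^\eps:=Z^\eps+[R^{(1),\eps}]_{p/2,H^{-3}}=\OP.
\]
Fatou's lemma gives $\PP(\liminf X^\eps>L)\le\liminf\PP(X^\eps>L)$, so almost every sample has a subsequence along which $X^\eps$ is bounded. Along it, $y^\eps\to x$ uniformly in $H^\xi$ by \eqref{eq:WZ}. Therefore \eqref{eq:b1} and \eqref{eq:Ilimit} yield, for all $s\le t$,
\[
R^{(1),\eps}_{s,t}=I^\eps_{s,t}-b(y^\eps_{s,t},u^\eps_s)\rightharpoonup u^\natural_{s,t}\quad\text{in }H^{-3}.
\]
By weak lower semicontinuity on each partition, $[u^\natural]_{p/2,H^{-3}}<\infty$ almost surely. Taking a sequence $p\downarrow\frac1\hu$ gives this for all $p\in(\frac1\hu,2)$ at once. Thus $(u,x)$ is a probabilistically weak rough path solution of \eqref{eq:large}, and Theorem~\ref{thm:main} is proved. \qed

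\end{document}
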